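\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\XG}{X_{\operatorname{Gal}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{The hyperbolicity of Galois covers of generic projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $m\ge2$, embedded by a complete linear system $|L|$, and let $\XG$ be the Galois cover of a general projection to $\PP^m$. We prove that $\XG$ is Kobayashi hyperbolic when $L$ is sufficiently ample, and that for $m=2$ its cotangent bundle is then ample. For surfaces we also treat every very ample $L$: we prove a sharp genus bound for curves on the Galois cover of a very general projection, and list all the cases in which this cover is not algebraically hyperbolic. In each degree $n\ge7$, the cover is Kobayashi hyperbolic for every surface except the rational normal scroll $S(1,n-1)$.
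\end{abstract}

\maketitle

\section{Overview}

Let $X$ be a smooth complex projective variety of dimension $m\ge 2$, embedded by the complete linear system of a very ample line bundle $L$. Let $f\colon X\to\PP^m$ be the projection from a general centre, and assume that its degree $n=L^m$ is at least $2$. The \emph{Galois cover} $\XG$ is the normalization of the closure in $X^n$ of the set of ordered unramified fibres of $f$. It comes with maps $p_1,\dots,p_n$ to $X$ and with a Galois map $\pi=fp_i$ to $\PP^m$, whose group is $S_n$. We write $H=\pi^*\OO(1)$, and $d$ for the degree of the branch divisor $B$.

Miyaoka \cite{Mi83} used these covers to produce surfaces of positive index. Such surfaces were expected to have infinite fundamental group, as ball quotients do, until Moishezon and Teicher \cite{MT} found simply connected Galois covers among them. Many more groups have been computed since. For instance, Amram, Goldberg, Teicher and Vishne \cite{AGTV} obtained $\mathbb Z^{10}$ when $X$ is the product of a line and a plane cubic, and Liedtke \cite{Li} explained why the answers are so simple. In many cases, then, the fundamental group of $\XG$ shows no trace of negative curvature. The purpose of this paper is to show that $\XG$ is nevertheless hyperbolic, whatever $X$ is.

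Recall that a projective variety is \emph{Kobayashi hyperbolic} if every holomorphic map from $\C$ to it is constant. It is \emph{algebraically hyperbolic} if there is an $\varepsilon>0$ such that $2g-2\ge\varepsilon\deg C$ for every irreducible curve $C$, where $g$ is the geometric genus. An ample cotangent bundle implies the first property, and the first implies the second \cite{De}. As usual, \emph{general} refers to a dense Zariski open set and \emph{very general} to a countable intersection of such sets. We prove the following.

\begin{itemize}
\item In every dimension, if $L$ is sufficiently ample and $f$ is general, then $\XG$ is Kobayashi hyperbolic. If $m=2$, its cotangent bundle is ample (Theorem \ref{main}). In particular this applies to the simply connected surfaces of Moishezon and Teicher of large bidegree.
\item Let $m=2$, let $L$ be any very ample line bundle with $d\ge10$, and let $f$ be very general. Every curve on $\XG$ which does not lie over the image of a line of $X$ satisfies
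\[
2g-2\ \ge\ \frac{d-8}{4}\,H\cdot C
\]
(Theorem \ref{genus}). Equality occurs on the cover studied in \cite{AGTV}.
\item For $m=2$ and $f$ very general, $\XG$ fails to be algebraically hyperbolic exactly when $d\le8$, or $X$ is the scroll $S(1,n-1)$, or $X$ is a special quintic (Theorem \ref{class}). For $n\ge7$ and $f$ general, $\XG$ is Kobayashi hyperbolic if and only if $X\ne S(1,n-1)$ (Theorem \ref{kob}).
\end{itemize}

Two kinds of earlier results come close. On a surface of general type with $c_1^2>c_2$, the theorems of Bogomolov and McQuillan confine the entire curves to finitely many rational and elliptic curves (see \cite{Mc,Mi08}). If $c_1^2>2c_2$, the cotangent bundle is ample away from finitely many curves \cite{Mi83}. These theorems do not decide whether the exceptional curves exist. The other results concern the open surface $\PP^2-B$. Its integral points and entire curves were studied under positivity assumptions by Faltings \cite{Fa02}, Zannier \cite{Za} and Levin \cite{Le}, and the case of dual curves was studied by Dethloff and Zaidenberg \cite{DZ}. A curve on $\XG$ need not avoid $B$; it is only required to be tangent to it.

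The theorems on general hypersurfaces and complete intersections \cite{Si,BD,Xi} do not apply either, since $B$ and the equations of $\XG$ are very special. It is curious that our threshold $d\ge10$ is the same as for double planes with a very general branch curve \cite{RR}.

For surfaces we use the variational method of Clemens, Ein and Voisin \cite{Cl,Ei,Vo}. A projection may depend on only three parameters, which is too few for the usual argument. We make up for this with the fact that $B$ is a plane section of a coisotropic hypersurface in a Grassmannian, in the sense of Gelfand, Kapranov and Zelevinsky \cite{GKZ}. For sufficiently ample $L$ we follow Siu's strategy of differentiating a symmetric differential along vector fields with small poles \cite{Si}; see also \cite{DMR,Br}. That strategy normally leaves an exceptional locus. We remove it by working with only two sheets of $f$ at a time, and averaging over the choice of the two sheets.

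Section \ref{sec:2} collects the numerical facts about the Galois cover of a surface. In Section \ref{sec:3} we assemble all these covers into one cover of a Grassmannian. The genus bound is proved in Section \ref{sec:4}, and the classification in Section \ref{sec:5}. Sections \ref{sec:6} and \ref{sec:7} construct the symmetric differentials and the vector fields in any dimension, and Section \ref{sec:8} combines them.

\section{The Galois cover of a surface}\label{sec:2}

In Sections \ref{sec:2}--\ref{sec:5}, $X\subset\PP^N$ is a surface. Put $V=H^0(X,L)$ and $K=K_X$, and let $g_L$ be the sectional genus. Then
\[
d=3n+KL=2n+2g_L-2 .
\]
Note that $d\ge10$ forces $n\ge4$. We use three classical facts from adjunction theory \cite{BS}. The divisor $K+L$ is nef unless $X$ is a scroll or the Veronese surface. If $g_L=0$, then $X$ is a rational normal scroll $S(a,n-a)$ or the Veronese surface. If $g_L=1$, then $X$ is a del Pezzo surface or an elliptic scroll.

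\subsection{The ramification curves}

By \cite[Theorem 1.1]{CF}, the ramification curve $R\in|K+3L|$ of a general projection is smooth and irreducible, and $B$ has only nodes and cusps. Let their numbers be $\nu$ and $\kappa$. Over a node there are two simple ramification points. Over a cusp there is one point of multiplicity three. There, in affine coordinates $(w,v)$ on the plane with $v=0$ the cuspidal tangent,
\begin{equation}\label{cusp}
f(w,z)=(w,v(w,z)),\qquad v(0,z)=z^3,\quad v_w(0,0)=0,\quad v_{wz}(0,0)\ne0 .
\end{equation}
The last condition expresses the smoothness of $R$.

The surface $Z=\XG$ is smooth, and its nontrivial stabilizers are $S_2$, $S_2\times S_2$ and $S_3$, acting as reflection groups \cite{MT,Fa02}. The ramification divisor of $\pi$ is $\frac12\pi^*B$, so
\[
K_Z\equiv\left(\tfrac d2-3\right)H .
\]
Counting Euler numbers gives $c_2(X)=3n+R(K+R)-\kappa$. With $\chi=\chi(\OO_X)$, this can be written in two ways:
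\begin{equation}\label{kappa}
\kappa-R^2=3n+3KL+K^2-c_2(X),\qquad \kappa=3R^2-9d+12n-12\chi .
\end{equation}

\begin{lemma}\label{ram}
We have $d-R^2\le R^2-\kappa\le d$. If $C$ is a component of the ramification divisor of $\pi$, then
\[
\Omega_Z|_C=K_C\oplus\OO_C(-C),\qquad C^2=\frac{R^2-\kappa}{d}\,HC .
\]
\end{lemma}

\begin{proof}
The kernel $\mathcal K$ and the cokernel $\mathcal K'$ of $df$ along $R$ are line bundles, and $\det df$ gives $\mathcal K'=\mathcal K\otimes\OO_R(R)$. The map from $\mathcal K$ to the normal bundle of $R$ has simple zeros over the cusps and no other zeros. Hence $\deg\mathcal K=R^2-\kappa$. The bundle $\mathcal K'$ is a quotient of $f^*T_{\PP^2}$, so its degree is at least $d$. The bundle $\mathcal K$ lies in the relative tangent bundle $\OO(1)^{\oplus(N-2)}$ of the projection of $\PP^N$, so its degree is at most $d$.

The curve $C$ is fixed by a transposition $(ij)$, and the splitting is its eigenspace decomposition. In each of the local models, $dp_i$ maps the $(-1)$-eigenspace isomorphically onto $\mathcal K$. So $\OO_C(C)=p_i^*\mathcal K$.
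\end{proof}

\subsection{The Chern numbers}

\begin{lemma}\label{chern}
If $n\ge6$ and $X$ is not a rational scroll of degree $6$, then $c_1^2(Z)>c_2(Z)$.
\end{lemma}

\begin{proof}
Let $g_R=1+R^2-\frac32d$ be the genus of $R$. Counting Euler numbers over the strata of $B$ gives $c_2(Z)/n!=2+g_R+\nu/4-\kappa/3$. Also $\nu=\binom{d-1}2-g_R-\kappa$. Using \eqref{kappa}, the number $\delta=(c_1^2-c_2)/n!$ is
\[
\delta=\frac{d^2}8-\frac{3d}2+6-\frac34R^2+\frac7{12}\kappa
=\frac{d(d-6)}8+6-2n+K^2-7\chi .
\]
We have $\kappa\ge R^2-d$ by Lemma \ref{ram}, and $R^2\le d^2/6$ by the Hodge index theorem. The first expression therefore gives $72\delta\ge(7d-24)(d-18)$, which settles the case $d>18$.

Suppose that $d\le18$ and that $X$ is not a scroll. From $(K+L)^2\ge0$ we get $K^2\ge5n-2d$, so
\[
\delta\ge\tfrac18d(d-22)+6+3n-7\chi .
\]
If $KL<0$, then $\chi\le1$ and $\delta\ge17-\frac{121}8>0$. Otherwise $n=6$, $d=18$ and $KL=0$, so $\chi\le2$ and $\delta\ge1$.

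Finally, for a scroll over a curve of genus $q$ we get $\delta=\frac12(n+q-3)(n+q-6)+q$.
\end{proof}

\subsection{Curves on $X$}

\begin{lemma}\label{onX}
Suppose that $d\ge10$. An irreducible curve $Y\subset X$ of degree $e\ge2$ and geometric genus $g_Y$ satisfies
\[
RY\le \tfrac14de+2e+2g_Y-2 .
\]
\end{lemma}

\begin{proof}
If $N=3$, then $RY=(n-1)e=de/n\le de/4$.

Let $X$ be a scroll over a curve of genus $q$, with fibre $F$. Then $R\equiv L+(n+2q-2)F$, and Riemann--Hurwitz gives $RY\le e+nFY+2g_Y-2$. As $n\le\frac d2+1$, it is enough to show that $(L-2F)Y\ge0$. Since $n\ge4$, the class $L-2F$ is nef unless some section of the ruling is a line $Y_0$. In that case $L-2F\equiv Y_0+(n-3)F$, and $Y\ne Y_0$.

In the remaining cases $N\ge4$, $n\ge5$, and $K+L$ is nef. A general section of $X$ of codimension two consists of $n$ points in linear general position in $\PP^{N-2}$. Its Hilbert function is therefore at least $1,3,5,5,\dots$. Summing twice, we get $h^0(X,aL)\ge\frac12(5a^2+3a+2)$. For $a=\lfloor e/2\rfloor$ this exceeds $ae+1$, so $aL-Y$ is effective. Intersecting with $K+L$ gives
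\[
RY=(K+L)Y+2e\le \tfrac12e(d-2n)+2e .
\]
On the other hand, the double point divisor $(n-4)L-K$ is base point free \cite{BM}, so $RY\le(n-1)e$. The average of the two bounds is $\frac14de+\frac12e\le\frac14de+2e-2$.
\end{proof}

\section{The Galois cover of the Grassmannian}\label{sec:3}

\subsection{A quadratic form on the cotangent bundle}

Let $G$ be the Grassmannian of two-dimensional subspaces $S\subset V$, that is, of pencils of hyperplanes. Let $\mathcal S$ and $\mathcal Q$ be its tautological bundles, so that $\Omega_G=\mathcal S\otimes\mathcal Q^*$. We view points of $\PP^N$ as linear forms on $V$. A covector of rank one at $S$ is then of the form $v\otimes y$, where $v\in S$ is a hyperplane and $y\in\PP^N$ is a base point of $S$.

A projection is given by a three-dimensional subspace $U\subset V$. Its target is the plane $\PP^2_U=\{S: S\subset U\}\subset G$. On this plane $U/\mathcal S=\OO(1)$, and the normal bundle in $G$ is $\Hom(\mathcal S,V/U)$. Let $\mathcal U$ be a dense open set of general projections, and let $G^\circ\subset G$ be the open set covered by their planes. The incidence variety
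\[
\{(S,x)\in G^\circ\times X:\ x\text{ is a base point of }S\}
\]
is a cover of $G^\circ$ of degree $n$, which restricts to $f$ over $\PP^2_U$. Let $\pi\colon\mathcal Z\to G^\circ$ be its Galois closure, with branch divisor $\mathcal B$ and ramification divisor $\mathcal R=\frac12\pi^*\mathcal B$.

After shrinking $\mathcal U$, each $\pi^{-1}(\PP^2_U)$ is normal, so it is the smooth surface $Z$ attached to $U$. Locally it is cut out of $\mathcal Z$ by as many equations as its codimension. Hence $\mathcal Z$ is smooth, and the normal bundle of $Z$ in $\mathcal Z$ is $\pi^*\Hom(\mathcal S,V/U)$.

Let $x$ be a double point of the base scheme of $S$ on $X$, and let $v\in S$ be the hyperplane tangent to $X$ at $x$. A vector $\phi\in\Hom(S,V/S)$ lifts to the incidence variety at $(S,x)$ if and only if $x(\phi(v))=0$. So the corresponding branch of $\mathcal B$ has conormal $v\otimes x$, which is of rank one.

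Taking $2\times2$ minors defines a map
\[
\mathbf q\colon\Sym^2\Omega_G\to\mathcal E=\det\mathcal S\otimes\textstyle\bigwedge^2\mathcal Q^* .
\]
Its pull-back to $\mathcal Z$ could a priori have a double pole along $\mathcal R$.

\begin{lemma}\label{pole}
The pull-back of $\mathbf q$ is a regular map $\Sym^2\Omega_{\mathcal Z}\to\pi^*\mathcal E\otimes\OO(\mathcal R)$.
\end{lemma}

\begin{proof}
Since $\mathcal Z$ is smooth, we may work near a general point of $\mathcal R$. Choose coordinates $(b,t_1,t_2,\dots)$ on $G$ and $(z,t_1,t_2,\dots)$ on $\mathcal Z$ with $b=z^2$. Then $\mathbf q(dz,dt_i)=\mathbf q(db,dt_i)/2z$ has at most a simple pole. The term $\mathbf q(dz,dz)=\mathbf q(db,db)/4b$ is regular, because $db$ has rank one along $\mathcal B$.
\end{proof}

\subsection{Coisotropic hypersurfaces}

An irreducible hypersurface $W\subset G$ is \emph{coisotropic} if its conormal vectors have rank one. Let $\Lambda_W$ be its projectivized conormal variety. The next lemma is a case of \cite[Chapter 4, Theorem 3.14]{GKZ}; see also \cite{Ko}. We recall the proof, since we need this exact form.

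\begin{lemma}\label{gkz}
If $W$ is coisotropic, there is an irreducible variety $Y\subset\PP^N$ such that $\Lambda_W$ consists of all $(S,v\otimes y)$ with $(y,v)$ in the conormal variety of $Y$ and $v\in S\subset y^\perp$.
\end{lemma}

\begin{proof}
On covectors of rank one the contact form is $y(dv)$. This is the pull-back of the contact form of the point--hyperplane flag variety by the map $(S,v\otimes y)\mapsto(y,v)$. The image of $\Lambda_W$ is thus isotropic, of dimension at most $N-1$. The fibres of the map are copies of $\PP^{N-2}$, and $\dim\Lambda_W=2N-3$. So $\Lambda_W$ is the full preimage of an irreducible Legendrian variety, and such a variety is a conormal variety.
\end{proof}

\begin{lemma}\label{avoid}
Let $W\neq\overline{\mathcal B}$ be coisotropic. For general $U$, the hypersurface $W$ contains no node or cusp of $B\subset\PP^2_U$.
\end{lemma}

\begin{proof}
The pencils in $G^\circ$ with at most $n-2$ distinct base points on $X$ form a closed set, which meets each $\PP^2_U$ in the singular points of $B$. By Kleiman's transversality theorem, it is enough to show that $W$ contains no component $\Theta$ of this set of codimension two. Suppose that it does. Choose an irreducible subvariety $\Lambda_0\subset\Lambda_W$ with image $\overline\Theta$, and a general point $(S,v\otimes y)$ of $\Lambda_0$. The contact form vanishes on $\Lambda_0$, so $v\otimes y$ is conormal to $\Theta$.

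We claim that $y$ is a multiple base point of $S$ on $X$, and that $v$ is tangent to $X$ at $y$. If $S$ is a node, the conormal space of $\Theta$ is spanned by the conormals $v_1\otimes x_1$ and $v_2\otimes x_2$ of the two branches of $\mathcal B$. Here $x_1\ne x_2$, and $v_1,v_2$ are independent because they define the two tangent lines at the node. Up to scale there are no other covectors of rank one in the span.

If $S$ is a cusp, write $S=\langle v_1,w\rangle$ as in \eqref{cusp}, with $v_1$ in place of $v$, and let $x(z)$ be the point $(0,z)$. A tangent vector $\phi$ to $\Theta$ preserves the triple point. Hence $\phi(v_1)-(\partial v_1/\partial w)\phi(w)$ vanishes modulo $z^2$ on the curve $w=0$. The conormal space is therefore spanned by
\[
v_1\otimes x(0)\quad\text{and}\quad v_1\otimes x'(0)-a\,w\otimes x(0),\qquad a\ne0 .
\]
Only the multiples of the first covector have rank one. This proves the claim.

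By Lemma \ref{gkz}, the linear space $\{S':v\in S'\subset y^\perp\}$ lies in $W$, and by the claim it lies in $\overline{\mathcal B}$. As our point moves in $\Lambda_0$, these spaces sweep out an irreducible subset of $W\cap\overline{\mathcal B}$ whose closure contains $\Theta$. By dimension, they all lie in $\overline\Theta$.

This is impossible. At a node, with $(y,v)=(x_1,v_1)$, the covector $v_2\otimes x_2$ does not vanish on the tangent space of the linear space. At a cusp, the curve $v=0$ has an ordinary double point at $y$ by \eqref{cusp}. A general hyperplane through $y$ meets it there with multiplicity two, so the triple point breaks up.
\end{proof}

\section{Curves on $\XG$}\label{sec:4}

In this section $d\ge10$. Choose a countable algebraically closed field $k_0\subset\C$ over which $(X,L)$ and $\mathcal U$ are defined. We assume that $U$ lies on no proper subvariety of $\mathcal U$ defined over $k_0$.

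Let $h\colon C\to Z$ be the normalization of an irreducible curve not contained in $\mathcal R$, and let $g$ be its genus. Spread $h$ out over $k_0$. We obtain a smooth morphism $\mathcal U'\to\mathcal U$ with $\mathcal U'$ irreducible, a smooth family of curves $\mathcal C\to\mathcal U'$, and a map $\mathcal C\to\mathcal Z$. The map $h$ is the member over a $k_0$-generic point $u_0\in\mathcal U'$. Let $W\subset G$ be the closure of the image of $\mathcal C$. It is defined over $k_0$, and it meets the general plane $\PP^2_U$ in at least a curve. So either $W=G$, or $W$ is a hypersurface other than $\overline{\mathcal B}$.

Put $N_C=h^*T_Z/T_C$ and $\widetilde N_C=h^*T_{\mathcal Z}/T_C$. Omitting pull-backs to $C$ from the notation, we have
\begin{equation}\label{adj}
2g-2=\left(\tfrac d2-3\right)HC+\deg N_C
\end{equation}
and an exact sequence
\[
0\to N_C\to\widetilde N_C\to\Hom(\mathcal S,V/U)\to0 .
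\]
The family gives a map $\theta\colon T_{u_0}\mathcal U'\otimes\OO_C\to\widetilde N_C$. Its composite $\bar\theta$ with the last arrow is the surjection onto $\Hom(U,V/U)\otimes\OO_C$, followed by restriction to $\mathcal S$. Thus $\bar\theta$ is surjective, and its kernel is a sum of copies of $\OO_C$ and $\OO_C(-H)$.

\begin{lemma}\label{case1}
If $W=G$, then $2g-2\ge(\frac d2-4)HC$.
\end{lemma}

\begin{proof}
The map $\theta$ is generically surjective, and hence so is $\ker\bar\theta\to N_C$. Therefore $\deg N_C\ge-HC$.
\end{proof}

From now on $W$ is a hypersurface. Let $\mathcal N$ and $\mathcal N_0$ be the cokernels, modulo torsion, of the maps from $T_{\mathcal C}|_C$ to $T_{\mathcal Z}|_C$ and to $T_G|_C$. They are line bundles, $\mathcal N\subset\mathcal N_0$, and $\mathcal N_0^{-1}$ is generically the conormal line of $W$. The image of $\theta$ dies in $\mathcal N$, and $\bar\theta$ is surjective at every point. The same holds in $G$. It follows that
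\begin{equation}\label{onto}
N_C\to\mathcal N\quad\text{and}\quad T_{\PP^2_U}|_C\to\mathcal N_0\quad\text{are surjective.}
\end{equation}
In particular $\deg N_C\ge\deg\mathcal N$.

\begin{lemma}\label{case2}
If $W$ is not coisotropic, then $2g-2\ge(\frac d4-2)HC$.
\end{lemma}

\begin{proof}
On $\PP^2_U$ we have $\mathcal Q=\OO(1)\oplus\OO^{\oplus(N-2)}$. Accordingly, write the conormal of $W$ at a general point of $C$ as $(v_0,v_1,\dots,v_{N-2})$, with $v_0\in\mathcal S(-1)$ and $v_j\in\mathcal S$ for $j>0$. By \eqref{onto}, $v_0\ne0$. The rank is two, so $v_0\wedge v_j\ne0$ for some $j$. This minor is a component of $\mathbf q$ with values in $\OO(-2)$. By Lemma \ref{pole} it gives a nonzero map $\mathcal N^{-2}\to\OO_C(\mathcal R-2H)$. Hence $\deg\mathcal N\ge(1-\frac d4)HC$, and we apply \eqref{adj}.
\end{proof}

Now let $W$ be coisotropic, and let $Y$ be the variety of Lemma \ref{gkz}. Then $\mathcal N_0^{-1}=\mathcal V\otimes\mathcal Y$ for line subbundles $\mathcal V\subset\mathcal S$ and $\mathcal Y\subset\mathcal Q^*$ on $C$. By \eqref{onto}, the map $\mathcal Y\to(U/\mathcal S)^*$ is an isomorphism. So $\mathcal Y$ defines a morphism $y\colon C\to Y$ with $y^*\OO(1)=\OO_C(H)$, whose projection to the plane is $\pi h$. Since $\deg\mathcal V\le0$, we have $\deg\mathcal N_0\ge HC$. Write $\mathcal N=\mathcal N_0(-D)$ with $D$ effective. Then
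\begin{equation}\label{loss}
2g-2\ge\left(\tfrac d2-2\right)HC-\deg D .
\end{equation}
Put $x_i=p_ih$. For $u\in V$, both $y^*u$ and $x_i^*u$ are sections of $\OO_C(H)$.

\begin{lemma}\label{contact}
Let $t$ be a point of $D$, of multiplicity $\lambda>0$. Then $h(t)$ is fixed by exactly one transposition $(ij)$. For every $u\in V$, both $y^*u-x_i^*u$ and $y^*u-x_j^*u$ vanish at $t$ to order at least $\lambda$.
\end{lemma}

\begin{proof}
The point $h(t)$ lies on $\mathcal R$, and by Lemma \ref{avoid} it lies over a smooth point of $B$. Near $h(t)$, the subsheaf $T_{\mathcal Z}\subset\pi^*T_G$ consists of the sections which are killed along $\mathcal R$ by the conormal of $\mathcal B$. So it contains $\alpha\otimes\ell$ whenever $\alpha$ is a section of $\pi^*\mathcal S^*$ and $\ell$ is a section of the kernel of $\pi^*\mathcal Q\to p_i^*L$. We may choose $\ell$ to restrict on $Z$ to $u-p_i^*u$, where $p_i^*u$ is viewed in $U/\mathcal S\subset\mathcal Q$. Choose $\alpha$ nonzero on $\mathcal V$ at $t$. The image of $\alpha\otimes\ell$ in $\mathcal N_0$ is then a unit times $y^*u-x_i^*u$, and it belongs to $\mathcal N$. The same argument applies to $j$.
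\end{proof}

\begin{lemma}\label{case3}
If $Y\not\subset X$, then $2g-2\ge(\frac d4-2)HC$.
\end{lemma}

\begin{proof}
The curve $y(C)$ passes through a $k_0$-generic point of $Y$, so it is not contained in $X$. For general $u$, the section $\prod_{i=1}^n(y^*u-x_i^*u)$ of $\OO_C(nH)$ is therefore nonzero. By Lemma \ref{contact} it vanishes on $2D$. If $g_L\ge1$, this gives $\deg D\le\frac n2HC\le\frac d4HC$.

If $g_L=0$, then $X$ is a rational normal scroll, so some quadric contains $X$ but not $y(C)$. Its pull-back by $y$ vanishes on $D$, and $\deg D\le2HC\le\frac d4HC$. In both cases we conclude by \eqref{loss}.
\end{proof}

\begin{lemma}\label{case4}
If $Y\subset X$, then $Y$ is a curve and $C$ lies over $f(Y)$. If $Y$ has degree $e$ and geometric genus $g_Y$, then
\[
2g-2=\frac{HC}{e}\left(2g_Y-2+\frac{de}2-RY\right).
\]
\end{lemma}

\begin{proof}
The variety $Y$ is not a point, since $W$ is a hypersurface. It is not $X$, since $W\ne\overline{\mathcal B}$. So it is a curve, defined over $k_0$. Let $\widetilde Y$ be its normalization. As $U$ is general, $\widetilde Y\to\PP^2$ is birational onto its image and is an immersion away from the singular points of $Y$. By Bertini's theorem these singular points do not map to $B$. By Lemma \ref{avoid}, $f(Y)$ meets $B$ only at smooth points of $B$.

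Consider a point of $\widetilde Y$ over $B$. If it lies on $R$, then $f^*B=2R$ near it, so its intersection multiplicity with $B$ is even. These points contribute $2RY$ in all. If it does not lie on $R$, then by Lemma \ref{contact} the points of $C$ above it are not in $D$. So $T_Z\to\mathcal N_0$ is surjective there. The image of $T_Z$ in $T_{\PP^2}$ is the tangent line of $B$, so the intersection is transverse.

The Galois cover $C\to\widetilde Y$ has degree $HC/e$. It is branched, with index two, exactly over the $de-2RY$ transverse points. Now apply Riemann--Hurwitz.
\end{proof}

\begin{theorem}\label{genus}
Let $X$ be a surface with $d\ge10$, and let $f$ be very general. Let $C\subset\XG$ be an irreducible curve of geometric genus $g$. Then either
\[
2g-2\ge\frac{d-8}4\,HC,
\]
or $C$ lies over the image of a line $Y\subset X$ and $2g-2=(\frac d2-3+Y^2)HC$.
\end{theorem}

\begin{proof}
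For a ramification curve, adjunction, Lemma \ref{ram} and the inequality $R^2\le d^2/n$ give $(2g-2)/HC\ge\frac d2-2-\frac dn$. This is enough, as $n\ge4$. The other curves are covered by Lemmas \ref{case1}, \ref{case2}, \ref{case3} and \ref{case4}. In the last of these we use Lemma \ref{onX} if $e\ge2$, and $RY=1-Y^2$ if $e=1$.
\end{proof}

\begin{remark}
Let $X=\PP^1\times E\subset\PP^5$, with $E$ a smooth plane cubic, as in \cite{AGTV}. Here $n=6$ and $d=12$, and all lines have $Y^2=0$. So every curve satisfies $2g-2\ge HC$. The hyperplanes which cut $X$ in a copy of $E$ and three rulings form a Segre threefold in $\PP(V)$, so $U$ contains one. A curve over the corresponding line of $\PP^2$ is the Galois closure of a triple cover $E\to\PP^1$, and has $2g-2\le HC$. The bound is therefore attained.
\end{remark}

\section{The classification for surfaces}\label{sec:5}

\begin{theorem}\label{class}
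Let $L$ be a very ample line bundle on a smooth surface $X$, and let $f$ be very general. Then $\XG$ is algebraically hyperbolic, except in the following cases, where it is not:
\begin{enumerate}
\item $d\le8$;
\item $X$ is the rational normal scroll $S(1,n-1)$;
\item $n=5$, $g_L=2$, and $X$ contains a line of self-intersection $-3$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $d\le6$, then $-K_Z$ is ample or numerically trivial. Such a surface is abelian or contains a curve of genus at most one, so it is not algebraically hyperbolic \cite{De}.

If $d=8$, then $X$ is a quartic del Pezzo surface or a rational quintic scroll. Consider the hyperplanes containing a given line in the first case, and those containing two rulings in the second. They form a family of codimension two, so its closure meets $\PP(U)$. The resulting hyperplane section consists of lines and at most one smooth rational curve of degree $2$ or $3$. So $Z$ contains the Galois closure of a cover $\PP^1\to\PP^1$ of degree at most $3$, which has genus at most one.

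Let $d\ge10$. By Theorem \ref{genus}, $Z$ is algebraically hyperbolic unless $X$ contains a line $Y$ with $Y^2\le3-\frac d2$. Conversely, such a line is rigid, and so is defined over $k_0$. For a curve over $f(Y)$, the hypersurface $W$ consists of the pencils with a base point on $Y$. Lemma \ref{case4} applies and gives $g\le1$.

It remains to find these lines. They satisfy $Y^2\le-2$. The system $|L-Y|$ is base point free, so
\[
0\le(L-Y)^2=n-2+Y^2\le2-g_L .
\]
If $g_L=0$, then $X=S(1,n-1)$, and its directrix, with $Y^2=2-n$, is such a line. If $g_L=1$, then $X$ has no smooth rational curve with $Y^2\le-2$. If $g_L=2$, then $(L-Y)^2=0$. Thus $L-Y\equiv aF$, where $F$ is the general fibre of a fibration. It is a smooth plane curve, of degree $e$ say, and $ae=n-1$. Computing $(K+L)(Y+aF)$ by adjunction gives $2g_L=(n-1)(e-1)$. As $n\ge4$, we get $n=5$ and $Y^2=-3=3-\frac d2$.
\end{proof}

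\begin{theorem}\label{kob}
Let $L$ be a very ample line bundle of degree $n\ge6$ on a smooth surface $X$. Suppose that $X$ is neither $S(1,n-1)$ nor a rational scroll of degree $6$. Then the Galois cover of a general projection is Kobayashi hyperbolic.
\end{theorem}

\begin{proof}
Here $d\ge10$, so $K_Z$ is ample, and $c_1^2>c_2$ by Lemma \ref{chern}. We use two theorems on minimal surfaces of general type with $c_1^2>c_2$. By McQuillan \cite{Mc}, no entire curve is Zariski dense. A nonconstant entire curve thus lies on a curve of geometric genus at most one. By Miyaoka \cite{Mi08}, the canonical degree of such a curve is bounded in terms of $c_1^2$ and $c_2$.

The projections for which $Z$ is not hyperbolic therefore form a constructible subset of $\mathcal U$. By Theorem \ref{class} this subset misses the very general point, so it is not dense.
\end{proof}

\begin{corollary}
In Theorem \ref{kob}, suppose that $X$ is irregular and that $X$ and $f$ are defined over a number field. Then $\XG$ has finitely many points over each finite extension of that field.
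\end{corollary}

\begin{proof}
Let $\alpha\ne0$ be a holomorphic $1$-form on $X$. The forms $p_i^*\alpha$ span a nonzero quotient of the permutation representation of $S_n$. It has no invariants, since $Z/S_n=\PP^2$, so its dimension is $n-1>2$. The Albanese image of $Z$ is thus not a translate of an abelian subvariety. By Faltings' theorem \cite{Fa94} its rational points are not Zariski dense. So the rational points of $Z$ lie on finitely many curves. These have genus at least two, and we apply Faltings' theorem again.
\end{proof}

\begin{remark}
For the surfaces of degree $4$ or $5$ not excluded in Theorem \ref{class}, and for $S(2,4)$ and $S(3,3)$, we have proved only algebraic hyperbolicity. Kobayashi hyperbolicity for very general $f$ would follow from the Green--Griffiths conjecture for surfaces. For recent work on that conjecture, which is not used here, see \cite{Ent}.
\end{remark}

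\section{Symmetric differentials on pairs of sheets}\label{sec:6}

Now $X$ has any dimension $m\ge2$. Fix a very ample divisor $A$, and assume that $L-rA$ is nef, where $r$ is large. By Kodaira vanishing, $L$ is then very ample and separates any prescribed number of jets. The symbol $o(1)$ refers to $r\to\infty$, uniformly in $L$. For a fixed algebraic cycle $\gamma$ of codimension $a$ there is a constant $c_\gamma$ with
\begin{equation}\label{small}
|\gamma\cdot L^{m-a}|\le c_\gamma A^aL^{m-a}\le c_\gamma r^{-a}n .
\end{equation}
In particular $d=(K_X+(m+1)L)L^{m-1}=(m+1+o(1))n$.

Put $V=H^0(X,L)$. We now describe a projection $f=f_s$ by a point $s=(s_0,\dots,s_m)$ of a dense open set $\mathcal U\subset V^{m+1}$, which we shrink when necessary. By the usual transversality arguments we may assume the following. The differential $df$ has corank $j$ in codimension $j^2$. Outside codimension two in $\PP^m$, a ramified fibre has a single ramification point, which is a simple fold. The map $f\times f$ is transverse to the diagonal of $\PP^m\times\PP^m$ away from the diagonal $\Delta\subset X\times X$. The monodromy group is transitive and generated by transpositions, so it is $S_n$.

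\begin{lemma}\label{fibres}
There is a number $b$, depending only on $m$, such that for $r$ large and $s$ general, every fibre of $f$ contains at least $n-b$ unramified points.
\end{lemma}

\begin{proof}
Requiring $m+1$ given points to be ramified and to have the same image imposes $m^2+m+1$ conditions on $s$. This is more than $\dim X^{m+1}$, so a fibre contains at most $m$ ramification points.

Let $\Sigma_k$ be the set of $k$-jets of germs $(\C^m,0)\to(\C^m,0)$ of multiplicity greater than $k$. By Nakayama's lemma this is a well-defined closed condition on the $k$-jet. Every $k$-jet extends to a germ of finite multiplicity: add $z_i^{k+1}$ to its $i$th component. So for large $k'$, the set $\Sigma_{k'}$ lies in the preimage of $\Sigma_k$ and contains none of its components. Hence $\Sigma_k$ has codimension greater than $m$ for some $k=k(m)$, and a general $f$ avoids it. Take $b=mk$.
\end{proof}

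The fibre product $F=X\times_{\PP^m}X$ has two irreducible components, the diagonal $\Delta$ and a variety $X_2$ which is smooth away from $\Delta$. Write $L_i$ and $A_i$ for the pull-backs from the $i$th factor. On $F$ we have $L_1=L_2$, and we call this class $H$. Each pair $i\ne j$ gives a map $(p_i,p_j)\colon\XG\to X_2$.

Let $\Pi$ be the bundle of lines in $T_{X\times X}$, and let $\zeta$ be the class of $\OO_\Pi(1)$. Let $P\subset\Pi$ be the closure of the set of lines tangent to $X_2-\Delta$. It is irreducible of dimension $2m-1$.

\begin{lemma}\label{big}
For $r$ large, the class $\zeta-H/m^2$ is big on $P$.
\end{lemma}

\begin{proof}
Write a tangent vector of $X\times X$ as $(w_1,w_2)$. Over $F$, the difference $df(w_1)-df(w_2)$ is a section of the rank $m$ bundle $\mathcal E=\OO(\zeta)\otimes T_{\PP^m}$. Let $\Sigma$ be the set of its zeros over the points $(x,x)$ with $x$ a ramification point. The part of $\Sigma$ over the locus of corank $j$ has dimension $2m-1-j(j-1)$. So its components of dimension $2m-1$ lie generically over fold points.

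The zero set of the section is $P\cup\Sigma$ over $X_2$, and $\PP(T_\Delta)\cup\Sigma$ over $\Delta$. At a fold $f(t,z)=(t,z^2)$ the equations are $\dot t_1=\dot t_2$ and $z_1(\dot z_1\pm\dot z_2)=0$. So all the multiplicities are one, and subtracting the two zero cycles gives
\[
[P]=[\PP(T_\Delta)]+c_m(\mathcal E)\cap\big([\Pi|_F]-2[\Pi|_\Delta]\big).
\]
Here $[F]=\sum_iL_1^iL_2^{m-i}$ and $c_m(\mathcal E)=\sum_{i=0}^m\binom{m+1}iH^i\zeta^{m-i}$.

Intersect with $\zeta^{2m-1-j}H^j$ and push down to $X\times X$. By \eqref{small}, the terms supported on $\Delta$ are $O(n)$. The other terms which contain a Segre class of $T_{X\times X}$ of positive degree are $o(n^2)$. Since $H^m[F]=n^2$, we obtain
\[
\zeta^{2m-1-j}H^j[P]=\left(\binom{m+1}{j+1}+o(1)\right)n^2 .
\]

As $\Omega_X(2A)$ is globally generated, $D=\zeta+\frac2rH$ is nef on $P$. So is $D'=(\frac1{m^2}+\frac2r)H$. By Siu's inequality \cite[Theorem 2.2.15]{La}, $D-D'$ is big as soon as $D^{2m-1}>(2m-1)D^{2m-2}D'$. This holds for large $r$, because $m+1>\frac{2m-1}{m^2}\binom{m+1}2$.
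\end{proof}

\section{Vector fields}\label{sec:7}

After shrinking $\mathcal U$, the varieties $P=P_s$ are the fibres of a flat family $\mathcal P\subset\mathcal U\times\Pi$. Call a pair $(x_1,x_2)\in X_2$ \emph{good} if $x_1\ne x_2$ and $f$ is unramified at both points. The variety $\mathcal P$ is smooth over good pairs.

Let $\widehat{\mathcal P}\to\mathcal P$ be the $(\C^*)^2$-bundle whose points are $(s,w_1,w_2,\hat y)$. Here $(w_1,w_2)$ spans a point of $P_s$ over some pair $(x_1,x_2)$, and $\hat y\in\C^{m+1}-\{0\}$ lies over $f_s(x_1)$. A section of $k\zeta-k'H$ on $\mathcal P$ is a regular function on $\widehat{\mathcal P}$ of degree $k$ in $(w_1,w_2)$ and of degree $-k'$ in $\hat y$.

\begin{lemma}\label{fields}
There is a constant $c$, depending only on $X$ and $A$, with the following property. For $r$ large, the $(\C^*)^2$-invariant vector fields on $\widehat{\mathcal P}$ with values in $\OO(c(A_1+A_2))$ span the tangent space of $\mathcal P$ at every point over a good pair.
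\end{lemma}

\begin{proof}
Let $\At(L)$ be the Atiyah algebra of $L$, the bundle of differential operators of order at most one on $L$. It is an extension of $T_X$ by $\OO_X$. On $X\times X$ put
\[
J_i=\pr_i^*J^1(L),\qquad \mathcal H=\pr_1^*J^1(\At(L))\oplus\pr_2^*J^1(\At(L)),
\]
and let $j_i\colon V\otimes\OO\to J_i$ be the evaluation of $1$-jets. Let $\mathcal G\subset(\End V\otimes\OO)\oplus\mathcal H$ be the sheaf of triples $(\phi,\partial_1,\partial_2)$ such that
\begin{equation}\label{compensate}
j_i(\phi u+\partial_iu)=0\qquad\text{for all }u\in V\text{ and }i=1,2 .
\end{equation}
We write $(c)$ for the twist by $c(A_1+A_2)$.

\emph{The sheaf $\mathcal G(c)$ is globally generated away from $\Delta$.} On $X^3$ let $\mathcal I=\mathcal I_{13}^2\cap\mathcal I_{23}^2$, where $\mathcal I_{ab}$ is the ideal of a partial diagonal. The kernel of $(j_1,j_2)$ is $\mathcal M=\pr_{12*}(\mathcal I\otimes L_3)$. Fix a left resolution of $\mathcal I$ by sums of powers of $\OO(-A_1-A_2-A_3)$, and tensor it with $L_3$. For $r$ large, Kodaira vanishing on the third factor applies to any prescribed number of its terms. Pushing forward, we find that $R^1\pr_{12*}(\mathcal I\otimes L_3)=0$, and that the Castelnuovo--Mumford regularity of $\mathcal M$ is bounded independently of $L$.

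The cokernel of $(j_1,j_2)$ is then the push-forward of $L_3\otimes\OO/(\mathcal I_{13}^2+\mathcal I_{23}^2)$, which is killed by $\mathcal I_\Delta^3$. So in the exact sequence
\[
0\to V^*\otimes\mathcal M\to\mathcal G\to\mathcal H
\]
the image of the last map contains $\mathcal I_\Delta^3\mathcal H$. The bundle $\mathcal H$ has a filtration whose quotients do not depend on $L$, so its regularity is bounded too. Choose $c$ so that $\mathcal M(c)$ and $\mathcal H(c-3)$ are globally generated and $H^1(\mathcal M(c))=0$. Since $\mathcal I_\Delta(1)$ is globally generated, the assertion follows.

\emph{Sections of $\mathcal G$ give vector fields.} The symbol of $\partial_i$ is the $1$-jet at $x_i$ of a vector field on $X$. Its natural lift to the total space $TX$ gives a tangent vector $\dot w_i$ at each $w_i\in T_{x_i}X$. Together with $\dot s=(\phi s_0,\dots,\phi s_m)$ and $\dot{\hat y}=0$, this defines an invariant vector field on $\mathcal U\times TX\times TX\times\C^{m+1}$.

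Consider $e_i=df_s(w_i)$ as a point of the total space $T\PP^m$. Moving $w_i$ along $\dot w_i$ has the same effect on $e_i$ as changing $s$ by $\partial_is$. Moreover, $e_i$ depends on $s$ only through its $1$-jet at $x_i$. By \eqref{compensate}, our vector field therefore leaves $e_1$ and $e_2$ fixed. So it is tangent to $\widehat{\mathcal P}$, which is open in a component of the locus where $e_1=e_2$ and $\hat y$ lies over their base point. The group $GL_{m+1}$, acting on $s$ and $\hat y$, gives further vector fields, which need no twist.

\emph{These fields span.} Near a point over a good pair, $(s,e_1)$ are local coordinates on the locus $e_1=e_2$. The group $GL_{m+1}$ acts transitively on nonzero tangent vectors of $\PP^m$. So it suffices to realize any given $\dot s\in V^{m+1}$ by an element of the fibre of $\mathcal G$.

As $f$ is unramified at $x_i$, the map $\partial\mapsto\partial s$ is an isomorphism $\At(L)\to L^{\oplus(m+1)}$ near $x_i$. Choose $\partial_i$ with $\partial_is=-\dot s$, and define $\phi$ on the span of $s_0,\dots,s_m$ by $\phi s=\dot s$. Since $(j_1,j_2)$ is surjective away from $\Delta$, we can extend $\phi$ to $V$ so that \eqref{compensate} holds.
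\end{proof}

\section{Hyperbolicity in every dimension}\label{sec:8}

A symmetric differential on $X_2$ may vanish to very high order at a given good pair, and the vector fields are then of no use there. But each point of $\PP^m$ has about $n^2$ good pairs over it, and we need only one of them.

\begin{proposition}\label{key}
Let $r$ be large and $s$ general. Over every point $y\in\PP^m$ there is a good pair $I$ such that no point of $P$ over $I$ lies in the stable base locus of $\zeta-H/2m^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{big} and semicontinuity, after shrinking $\mathcal U$ there are an integer $k>0$ and a section $\omega$ of $k(\zeta-H/m^2)$ on $\mathcal P$ which is nonzero on every fibre. Fix any $s\in\mathcal U$ and $y\in\PP^m$. Near a good pair $I$, the restriction $\omega_s$ is a symmetric differential of degree $k$ on $X_2$. Let $o_I$ be the least order of vanishing at $I$ of its coefficients.

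Choose a smooth conic $Q\subset\PP^m$ which passes through $y$, and through a general point with a general tangent direction. Let $\widetilde Q$ be the smooth completion of the preimage of $Q-B$ in $X_2$. Its tangent lines define a map $\widetilde Q\to P$. By the choice of $Q$, the section $\omega_s$ vanishes identically on no component of $\widetilde Q$. As $T_{\widetilde Q}$ injects into $\OO(-\zeta)$, the number of its zeros on $\widetilde Q$ is at most $k\deg K_{\widetilde Q}$.

At a point where $Q$ meets $B$ with multiplicity $a$, the local monodromy of $f$ is a product of $a$ transpositions. A transposition acts on ordered pairs of distinct letters as a product of $2n-3$ transpositions. By Riemann--Hurwitz, $\deg K_{\widetilde Q}\le2d(2n-3)$. Summing over the good pairs $I$ over $y$, we get
\[
\sum_Io_I\le4knd .
\]
By Lemma \ref{fibres} there are at least $(n-b)(n-b-1)$ terms, and $d=(m+1+o(1))n$. So for $r$ large, some good pair over $y$ has $o_I\le5(m+1)k$.

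Let $\xi\in P_s$ be any point over this pair. The multiplicity $\mu$ of $\omega$ at $\xi$ is at most $o_I+k\le(5m+6)k$. Choose a section $\tau$ of $A_1+A_2$ which does not vanish at $I$, and divide the vector fields of Lemma \ref{fields} by $\tau^c$. Each differentiation along one of them raises the order of the pole along $\tau=0$ by at most $c+1$. After $\mu$ suitable differentiations, we obtain a section of
\[
k(\zeta-H/m^2)+\mu(c+1)(A_1+A_2)
\]
which is nonzero at $\xi$.

On $X_2$ the class $H-\frac r2(A_1+A_2)$ is nef. So $kH/2m^2-\mu(c+1)(A_1+A_2)$ is ample once $r>4m^2(5m+6)(c+1)$. Multiplying a power of our section by a suitable section of a multiple of this class completes the proof.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety of dimension $m\ge2$, and let $A$ be a very ample divisor on $X$. There is a number $r_0$ such that, whenever $L-r_0A$ is nef, the Galois cover $\XG$ of a general projection defined by $L$ is Kobayashi hyperbolic. If $m=2$, the cotangent bundle of $\XG$ is ample.
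\end{theorem}

\begin{proof}
Suppose that $\XG$ is not hyperbolic. By Brody's lemma \cite[\S3.6]{Kob} there is a nonconstant map $\psi\colon\C\to\XG$ with bounded derivative. Choose $z_0$ with $(\pi\psi)'(z_0)\ne0$, and let $I$ be the pair given by Proposition \ref{key} over $y=\pi\psi(z_0)$. The points $p_i\psi(z_0)$ run through the whole fibre of $f$. So for some $i\ne j$, the map $\varphi=(p_i\psi,p_j\psi)\colon\C\to X_2$ sends $z_0$ to $I$, with $\varphi'(z_0)\ne0$.

For some $k>0$ there is a section $\omega$ of $2m^2k\zeta-kH$ on $P$ which is nonzero on $\varphi'(z_0)$. Let $\sigma$ be a form of degree $k$ on $\PP^m$ which is nonzero at $y$ and vanishes at another point of $\pi\psi(\C)$. Evaluating the section $\sigma\omega$ of $2m^2k\zeta$ on $\varphi'$ gives a bounded entire function. It has a zero, and it is nonzero at $z_0$. This contradicts Liouville's theorem.

Now let $m=2$ and $Z=\XG$. Let $h\colon C\to Z$ be a nonconstant map from a smooth projective curve, and let $M$ be a line bundle quotient of $h^*\Omega_Z$. We show that $\deg M\ge\frac18HC$. Since $H$ is ample, this proves that $\Omega_Z$ is ample.

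Suppose first that $h(C)$ is not a ramification curve. Choose $t\in C$ with $\pi h(t)\notin B$. Choose $i\ne j$ so that $(p_i,p_j)$ sends $h(t)$ to the pair given by Proposition \ref{key}. Let $M'\subset M$ be the image of the pull-back of $\Omega_{X\times X}$. It defines a map $C\to P$ on which $\zeta$ has degree $\deg M'$, and the image of $t$ is outside the stable base locus of $\zeta-\frac18H$. Hence $\deg M\ge\deg M'\ge\frac18HC$.

Suppose finally that $h(C)$ is a ramification curve. By Lemma \ref{ram} and adjunction, $h^*\Omega_Z$ is the sum of two line bundles, of degrees
\[
\frac{\kappa-R^2}d\,HC\qquad\text{and}\qquad\left(\frac d2-3-\frac{\kappa-R^2}d\right)HC .
\]
By \eqref{kappa} and \eqref{small}, $(\kappa-R^2)/d=1+o(1)$. So both degrees exceed $\frac18HC$ when $r$ is large.
\end{proof}

\begin{corollary}
Let $a$ and $b$ be large and coprime. The Galois cover of a general projection of $\PP^1\times\PP^1$ of bidegree $(a,b)$ is a simply connected surface of positive index with ample cotangent bundle.
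\end{corollary}

\begin{proof}
The first two properties are the theorem of Moishezon and Teicher \cite{MT}. The third follows from Theorem \ref{main} with $A=\OO(1,1)$.
\end{proof}

\end{document}
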